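# Persistence and extinction in the stochastic Gierer–Meinhardt system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gierer–Meinhardt system describes an activator and an inhibitor whose interaction generates spatial patterns in morphogenesis. Its reaction term is singular at the state where both substances vanish, and solutions may collapse to that state. It is therefore not clear when a system of this kind survives in a fluctuating environment.

We answer this question for the system driven by linear multiplicative noise, in every dimension and for arbitrary diffusion rates and noise intensities. Space-time white noise is allowed in dimension one. Let $\lambda_u$ and $\lambda_v$ be the Lyapunov exponents of the two equations without reaction terms. We prove that a positive stationary solution exists if and only if $\lambda_v<\lambda_u<0$. In this case its law is unique and attracts all positive solutions exponentially fast in total variation. If $\lambda_u<\min\{\lambda_v,0\}$, the activator dies out almost surely, and if $\lambda_u>0$, it grows exponentially. For white noise on a circle the threshold is an explicit inequality between the coefficients.

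**Keywords and phrases:** Gierer–Meinhardt system, stochastic partial differential equations, invariant measure, persistence, extinction, Lyapunov exponent, exponential mixing.

**AMS subject classification (2020):** Primary 60H15, 37A25; Secondary 35K57, 37H15, 92C15.

## 1. Introduction

Turing [27] observed that two reacting substances which diffuse at different rates can turn a uniform state into a pattern. Gierer and Meinhardt [11] gave a concrete mechanism for this. An activator stimulates its own production, and also the production of an inhibitor which holds it in check. A pattern can last only as long as the two remain in balance. This article determines when they do so under random forcing.

### 1.1. The Deterministic Model

The concentrations $u$ of the activator and $v$ of the inhibitor satisfy

$$
\dot u=r_u\Delta u+\kappa_u\frac{u^2}{v}-\mu_uu,\qquad \dot v=r_v\Delta v+\kappa_vu^2-\mu_vv, \tag{1.1}
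$$

with Neumann boundary conditions. Global existence was studied by Masuda and Takahashi [21] and by Jiang [16]. Ni, Suzuki and Takagi [24] described the dynamics without diffusion completely. Suzuki and Takagi [26] studied the *collapse of patterns*: if $\mu_u>\mu_v$ and $u/v$ is initially small, then both concentrations tend to zero. For recent boundedness and decay results with other exponents, see Song and Song [25].

### 1.2. What Does the Noise Change?

Simulations and experiments indicate that noise can sustain patterns for parameters where the deterministic model has none; see Biancalani *et al.* [3] and Karig *et al.* [17]. Noise can also push the system into the region where it collapses. The first question about the long-time behaviour is thus whether the noisy system has a statistical equilibrium with both substances present. The second is whether this equilibrium depends on the initial state.

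### 1.3. The Stochastic Model

We consider

$$
\begin{aligned}
du&=\Big[r_u\Delta u+\kappa_u\frac{u^2}{v}-\mu_uu\Big]dt+\sigma_uu\,dW_u,\\
dv&=\big[r_v\Delta v+\kappa_vu^2-\mu_vv\big]dt+\sigma_vv\,dW_v,
\end{aligned}\tag{1.2}
$$

where $W_u$ and $W_v$ are independent Wiener processes. Hausenblas and Panda [15] studied the Stratonovich form of (1.2) with spatially regular noise. They constructed martingale solutions in dimensions one and two, and proved pathwise uniqueness in dimension one. Winter *et al.* [28] treated the stochastic shadow system. Milesis and Salins [22] obtained global solutions for systems with polynomial reactions and control of mass, a class which does not contain (1.2). We know of no earlier result on invariant measures or extinction for (1.2).

### 1.4. Novelty of the Paper

We give a necessary and sufficient condition for the existence of an invariant probability measure, and prove exponential mixing whenever it holds. No coefficient is assumed to be small.

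The closest earlier work concerns stochastic persistence. Criteria in terms of Lyapunov exponents were developed by Benaïm [2], and in infinite dimensions by Földes and Stacy [10]. For scalar equations, see Khoshnevisan *et al.* [18] and Blessing and Rosati [4]. Such arguments rest on the linearised dynamics near extinction. In (1.2), however, $u^2/v$ is unbounded in every neighbourhood of the origin, and a solution leaves the origin through a burst which may be concentrated in space. We control these bursts by a logarithmic bound on the reaction term and a comparison of the masses of $u$ and $v$. The boundary case $\lambda_u=\lambda_v$ is settled by showing that return times have infinite mean.

Several of our tools have predecessors. Pathwise bounds for the Green's function of the stochastic heat equation on the line are due to Alberts *et al.* [1]. La, Roquejoffre and Ryzhik [19] transfer bounds between heat operators with different diffusion rates by means of BMO estimates. The use of controls and Girsanov's theorem for coupling is classical, see [14], and our dyadic scheme is modelled on Lebeau and Robbiano [20]. The link between survival probabilities and reciprocals of exponential functionals goes back to Molchan [23].

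Section 2 contains the hypotheses and the main theorem. The theorem is proved in Section 3, using propositions whose proofs are postponed to Section 4. In Section 5 we evaluate the threshold for two kinds of noise. The linear equation is treated in Appendix A.

**Notation 1.1.** The index $j$ runs over $\{u,v\}$, and $|\cdot|_p$ is the norm of $L^p(\mathcal O)$. The state space is $\mathcal X:=C(\overline{\mathcal O};(0,\infty))^2$. For $z=(u,v)\in\mathcal X$ we put

$$
\ell(z):=\max\{1,|\log u|_\infty,|\log v|_\infty\},\qquad Y(z):=\frac{\max u}{\min v},
$$

and $B_R:=\{z:\ell(z)\le R\}$. The total variation distance is $\|\pi-\pi'\|_{TV}:=\sup_E|\pi(E)-\pi'(E)|$. The letters $c,C$ denote positive deterministic constants which may change from line to line.

## 2. Hypotheses and the Main Result

Let $d\ge1$. Let $\mathcal O$ be either a bounded connected open subset of $\mathbb R^d$ with $C^\infty$ boundary, or a torus $(\mathbb R/L\mathbb Z)^d$. Let $A=-\Delta$, with Neumann conditions in the first case. We denote its eigenvalues by $0=\nu_0<\nu_1\le\cdots$ and its orthonormal eigenfunctions by $e_k$, with $e_0=|\mathcal O|^{-1/2}$. We write $p_t$ for the kernel of $S(t):=e^{-tA}$, and $S_j(t):=S(r_jt)$.

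**Hypothesis 2.1.** The constants $r_j,\kappa_j,\sigma_j$ are positive and $\mu_j\in C(\overline{\mathcal O})$. The noise is

$$
W_j(t)=\sum_{k\ge0}(1+\nu_k)^{-\gamma_j/2}\beta^j_k(t)e_k,\qquad \gamma_j\ge0,\quad \gamma_j>\frac d2-1,
$$

where the $\beta_k^j$ are independent Brownian motions on a filtered probability space satisfying the usual conditions.

The inequality $\gamma_j>d/2-1$ is Dalang's condition [7] for this covariance. The case $d=1$, $\gamma_j=0$ is space-time white noise. We read (1.2) in the Itô sense. If $\gamma_j>d/2$, the Stratonovich system is included as well: replace $\mu_j$ by the continuous function $\mu_j-\frac12\sigma_j^2\sum_k(1+\nu_k)^{-\gamma_j}e_k^2$. This covers the noise of [15], where $\gamma_j>d$.

**Definition 2.2.** A *solution* of (1.2) is an adapted process $z=(u,v)$ with continuous paths in $\mathcal X$ such that

$$
u(t)=S_u(t)u_0+\int_0^tS_u(t-s)\Big[\kappa_u\frac{u^2}{v}-\mu_uu\Big](s)\,ds+\sigma_u\int_0^tS_u(t-s)\big[u(s)\,dW_u(s)\big],
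$$

and $v$ satisfies the corresponding equation.

The following preliminary result is proved in Section 4.1.

**Proposition 2.3.** *Under Hypothesis 2.1, for every $z_0\in\mathcal X$ the system (1.2) has a pathwise unique solution on $[0,\infty)$. The solutions form a strong Markov process.*

Let $(P_t)_{t\ge0}$ be its transition semigroup. Let $\Phi_j(s,t)$ be the random operator which maps $w(s)$ to $w(t)$ for the linear equation

$$
dw=[r_j\Delta w-\mu_jw]\,dt+\sigma_jw\,dW_j. \tag{2.1}
$$

By Lemma A.2, the *Lyapunov exponent*

$$
\lambda_j:=\lim_{t\to\infty}\frac1t\log\big(\Phi_j(0,t)1\big)(x)
$$

exists almost surely, uniformly in $x$, and is a finite constant.

**Theorem 2.4.** *Under Hypothesis 2.1, $(P_t)$ has an invariant probability measure on $\mathcal X$ if and only if*

$$
\lambda_v<\lambda_u<0. \tag{2.2}
$$

*Moreover, the following statements hold for every $z_0\in\mathcal X$.*

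*(i) (Persistence.) Under (2.2) the invariant probability measure $\pi$ is unique. There are $c,C>0$, independent of $z_0$, such that $\int e^{c\ell}d\pi<\infty$ and*

$$
\|P_t(z_0,\cdot)-\pi\|_{TV}\le Ce^{C\ell(z_0)-ct},\qquad t\ge0 .
$$

*(ii) (Extinction.) If $\lambda_u<\min\{\lambda_v,0\}$, then $|u(t)|_1\to0$ almost surely. If in addition $d\le3$, then almost surely, uniformly in $x$,*

$$
t^{-1}\log u(t,x)\to\lambda_u,\qquad t^{-1}\log v(t,x)\to\lambda_v .
$$

*(iii) (Growth.) If $\lambda_u\ge0$, then almost surely, uniformly in $x$,*

$$
t^{-1}\log u(t,x)\to\lambda_u,\qquad t^{-1}\log v(t,x)\to\max\{\lambda_v,2\lambda_u\}.
$$

**Remark 2.5.** On the line $\lambda_u=\lambda_v<0$ the theorem excludes invariant probability measures, but makes no statement about individual paths. We do not know whether the rates in (ii) hold almost surely for $d\ge4$.

## 3. Proof of the Main Result

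### 3.1. Technical Preliminaries

The proof has four steps.

- In Step I we prove (i).
- In Step II we exclude invariant probability measures when (2.2) fails.
- In Step III we prove extinction.
- In Step IV we identify the growth rates.

Multiplying $u$ and $v$ by constants, we assume $\kappa_u=\kappa_v=1$. We put $F:=u^2/v$ and extend the noise to negative times.

By Proposition A.1, $\Phi_j(s,t)$ has a continuous kernel. There are a constant $b\ge1$ and i.i.d. random variables $K_n\ge e$, $n\in\mathbb Z$, with moments of all orders, such that for $n\le s<t\le n+1$,

$$
\begin{gathered}
K_n^{-1}p_{(t-s)/b}(x,y)\le\Phi_j(s,t;x,y)\le K_n\,p_{b(t-s)}(x,y),\\
K_n^{-1}\le\Phi_j(s,t;x,y)\le K_n\quad\text{if }t-s\ge\tfrac12 .
\end{gathered}\tag{3.1}
$$

Here $K_n$ depends only on the increments of the noise in $[n,n+1]$. For such $s,t$, the functions $\Phi_j(s,t)1$ and $\Phi_j(s,t)^*1$ take values in $[K_n^{-1},K_n]$, and for $p\le q$,

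$$
\|\Phi_j(s,t)\|_{L^p\to L^q}\le CK_n(t-s)^{-\frac d2(\frac1p-\frac1q)}. \tag{3.2}
$$

By the same proposition, (1.2) is equivalent to the pathwise system

$$
\begin{aligned}
u(t)&=\Phi_u(s,t)u(s)+\int_s^t\Phi_u(\tau,t)F(\tau)\,d\tau,\\
v(t)&=\Phi_v(s,t)v(s)+\int_s^t\Phi_v(\tau,t)u^2(\tau)\,d\tau .
\end{aligned}\tag{3.3}
$$

Put

$$
M_j(s,t):=\max\Phi_j(s,t)1,\qquad m_j(s,t):=\min\Phi_j(s,t)1,\qquad G:=M_u/m_v .
$$

With respect to adjacent time intervals, $M_j$ and $G$ are submultiplicative and $m_j$ is supermultiplicative. By (3.1),

$$
M_j(k,n)\le K_{n-1}^2\,m_j(k,n)\qquad\text{for integers }k<n. \tag{3.4}
$$

**Shifting the constant mode.** Let $\varsigma:=\sigma_u|\mathcal O|^{-1/2}$. By Itô's formula, $\Phi_u(s,t)$ is the product of $\exp(\varsigma(\beta^u_0(t)-\beta^u_0(s)))$ and an operator which is independent of $\beta_0^u$. Let $f$ be deterministic with $f'\in L^2$. Suppose that an event has probability at least $\frac12$ when $\Phi_u(s,t)$ is replaced by $e^{f(t)-f(s)}\Phi_u(s,t)$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, its original probability is at least

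$$
\tfrac14\exp\Big(-\varsigma^{-2}\int f'(t)^2dt\Big). \tag{3.5}
$$

**Comparison with the linear equation.** Let $I(t):=\int_0^tY(z(s))\,ds$. Since $F\le Y(z)u$, Gronwall's lemma applied to $\max\big(u(t)/\Phi_u(0,t)1\big)$ gives

$$
(\min u_0)\,\Phi_u(0,t)1\le u(t)\le(\max u_0)\,e^{I(t)}\,\Phi_u(0,t)1 . \tag{3.6}
$$

Also $v(t)\ge(\min v_0)\,m_v(0,t)$. Hence $I'(t)\le Y(z_0)G(0,t)e^{I(t)}$, and integration shows that

$$
Y(z_0)\int_0^tG(0,s)\,ds\le\tfrac12\quad\Longrightarrow\quad e^{I(t)}\le2,\quad Y(z(t))\le2Y(z_0)G(0,t). \tag{3.7}
$$

### 3.2. Proof of Theorem 2.4

**Step I. Persistence.** Assume (2.2).

**Claim 3.1.** *There are $R_0,\delta,\delta'>0$ such that $T:=\min\{n\in\mathbb N_0:z(n)\in B_{R_0}\}$ satisfies*

$$
V(z_0):=\mathbb E_{z_0}e^{\delta'T}\le e^{\delta\ell(z_0)},\qquad z_0\in\mathcal X .
$$

*Proof.* Let $\ell:=\ell(z_0)$ be large. Proposition 4.3 gives an integer $N\le C_0\ell$ such that, outside an event of probability at most $Ce^{-c\ell}$, we have $\ell(z(n))\le\ell/2$ for some $n\in\{1,\dots,N\}$. Let $\tau$ be the first such $n$, with $\tau:=N$ if there is none. By Proposition 4.1,

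$$
\ell(z(\tau))\le C\Big(\ell+\sum_{n=0}^{N-1}\log K_n\Big).
$$

We apply the Cauchy–Schwarz inequality, and use $\mathbb EK_0^a\le(\mathbb EK_0)^a$ for $0<a\le1$. For a small fixed $\delta$ and all large $\ell$ this gives

$$
\mathbb Ee^{\delta\ell(z(\tau))}\le e^{\delta\ell/2}+Ce^{-c\ell/2+C\delta\ell}\le2e^{\delta\ell/2}.
$$

With $\delta':=\delta/(4C_0)$ and $R_0$ large, it follows that $\mathbb Ee^{\delta'\tau+\delta\ell(z(\tau))}\le e^{\delta\ell}$ whenever $\ell>R_0$.

Repeat the construction from $z(\tau)$. This yields stopping times $\tau_i\ge i$, and $\exp(\delta'\tau_i+\delta\ell(z(\tau_i)))$ is a supermartingale up to the first $i$ with $z(\tau_i)\in B_{R_0}$. Monotone convergence gives the claim. $\square$

Outside $B_{R_0}$ we have $P_1V=e^{-\delta'}V$. On $B_{R_0}$, the function $P_1V\le P_1e^{\delta\ell}$ is bounded by Proposition 4.1. Thus

$$
P_nV\le e^{-\delta'}V+C_1\qquad\text{for all }n\ge1 .
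$$

Fix $H>2C_1/(1-e^{-\delta'})$. There is an $n$ such that $\mathbb P_z(T\le n)\ge\frac12$ on $\{V\le H\}$. By Proposition 4.1 there is then an $R$ such that $P_n(z,B_R)\ge\frac14$ on this set. By Proposition 4.6, the laws $P_1(z,\cdot)$, $z\in B_R$, have mutual distance at most $1-c(R)<1$. Consequently,

$$
\|P_{n+1}(z,\cdot)-P_{n+1}(\tilde z,\cdot)\|_{TV}\le1-c(R)/16\qquad\text{if }V(z),V(\tilde z)\le H .
$$

We use Harris' theorem in the following form [13, 14]. Let a Markov kernel $P$ satisfy $PV\le aV+C_1$ with $a<1$. Suppose that for some $H>2C_1/(1-a)$, the total variation diameter of $\{P(z,\cdot):V(z)\le H\}$ is less than one. Then $P$ has a unique invariant probability measure $\pi$, and $\|P^k(z,\cdot)-\pi\|_{TV}\le C(1+V(z))e^{-ck}$.

Apply this to $P_{n+1}$. By uniqueness $\pi P_t=\pi$ for all $t$, and the mixing estimate follows. Finally, that estimate and Proposition 4.1, for a fixed initial state, give

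$$
\pi(\ell>R)\le Ce^{Ck-R/C}+Ce^{-ck}\qquad\text{for all }k\in\mathbb N .
$$

Taking $k$ to be a small multiple of $R$ completes the proof of (i).

**Step II. Necessity of (2.2).** By Lemma A.2(b), for $n=2^k$ all four quantities $\log M_j(0,n)-n\lambda_j$ and $\log m_j(0,n)-n\lambda_j$ have modulus at most $C\sqrt n$ with probability at least $\frac12$. Apply (3.5) with $f(t)=\pm C'(t\wedge n)/\sqrt n$ and $C'$ large. Uniformly in $n=2^k$, we obtain

$$
\begin{aligned}
\mathbb P\big(m_u(0,n)\ge e^{\sqrt n}\big)&\ge c&&\text{if }\lambda_u\ge0,\\
\mathbb P\big(G(0,n)\le1\big)&\ge c&&\text{if }\lambda_u\le\lambda_v .
\end{aligned}\tag{3.8}
$$

Let $\pi$ be an invariant probability measure. If $\lambda_u\ge0$, then (3.6) and (3.8) give

$$
\pi(\min u\ge ae^{\sqrt n})\ge c\,\pi(\min u\ge a)\qquad\text{for all }a>0 .
$$

Letting $n\to\infty$ shows that $\pi(\min u\ge a)=0$ for all $a>0$, which is impossible.

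It remains to exclude $\lambda_u\le\lambda_v$. Let $\mathfrak m$ be the sum of Lebesgue measure and the counting measure on $\mathbb Z$. For integers $k<n$ put

$$
J(k,n):=\int_{(k,n]}G(k,t)\,\mathfrak m(dt).
$$

**Claim 3.2.** *If $\lambda_u\le\lambda_v$, then $\Theta(a):=\sum_{n\ge1}\mathbb P(J(0,n)\le a)$ is infinite for every $a>0$.*

*Proof.* Suppose that $\Theta(a)<\infty$, and put $\kappa:=\varsigma^2/8$. Since $\lim t^{-1}\log G(0,t)\le0$, there is an $H$ such that with probability at least $\frac12$,

$$
\int_{(0,\infty)}G(0,t)\,e^{-H(t\wedge1)-\kappa t/2}\,\mathfrak m(dt)\le\frac a2 .
$$

For $R>1$ let $n_0:=\lceil2\kappa^{-1}\log R\rceil$. Applying (3.5) with $f(t)=-H(t\wedge1)-\kappa(t\wedge n_0)$, we get

$$
\mathbb P\Big(J(0,n_0)\le\frac a2,\ G(0,n_0)\le\frac a{2R}\Big)\ge ce^{-2\kappa^2n_0/\varsigma^2}\ge cR^{-1/2}.
$$

Now $J(0,n_0+n)\le J(0,n_0)+G(0,n_0)J(n_0,n_0+n)$. By independence, $\Theta(a)\ge cR^{-1/2}\Theta(R)$. Therefore

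$$
\sum_{n\ge1}\mathbb E\min\{1,J(0,n)^{-1}\}=\int_1^\infty\Theta(R)\,R^{-2}\,dR<\infty . \tag{3.9}
$$

We contradict this by looking backwards in time. For $1\le k\le n$ we have

$$
M_u(-n,0)\ge m_u(-n,-k)M_u(-k,0),\qquad m_v(-n,0)\le M_v(-n,-k)m_v(-k,0).
$$

By (3.4), this implies $G(-n,-k)\le K_{-k-1}^4G(-n,0)/G(-k,0)$. Moreover, $G(-n,t)\le K_{-k}^2G(-n,-k)$ for $t\in[-k,-k+1]$. Put $w_k:=2K_{-k}^2K_{-k-1}^4$ and $\xi_k:=w_k/G(-k,0)$. Then

$$
J(-n,0)\le G(-n,0)(\xi_1+\dots+\xi_n).
$$

By (3.1) we also have $J(-n,0)\ge K_{-n}^{-2}J(-n+1,0)$. Hence, for $n\ge2$,

$$
\frac{\xi_n}{\xi_1+\dots+\xi_n}\le w_nK_{-n}^2\,\min\{1,J(-n+1,0)^{-1}\}.
$$

The factor $w_nK_{-n}^2$ is independent of $J(-n+1,0)$, and its mean is finite and does not depend on $n$. By (3.9), the left-hand side is almost surely summable. The Abel–Dini theorem then gives $\sum\xi_n<\infty$ almost surely. But by (3.8), with positive probability $\xi_n\ge1$ for infinitely many $n$. $\square$

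Choose $R>1$ such that $B:=\{R^{-1}\le Y\le R\}$ has positive $\pi$-measure, and let $T^+:=\min\{n\ge1:z(n)\in B\}$. If $z_0\in B$ and $J(0,n)\le(4R^2)^{-1}$, then $T^+>n$ by (3.7). Claim 3.2 therefore gives $\mathbb E_{z_0}T^+=\infty$ on $B$. This contradicts Kac's inequality $\int_B\mathbb E_zT^+\,\pi(dz)\le1$. Thus (2.2) is necessary.

**Step III. Extinction.** Assume $\lambda_u<\min\{\lambda_v,0\}$, and let $E:=\{I(\infty)<\infty\}$. On $E$, (3.6) gives

$$
t^{-1}\log u(t,x)\to\lambda_u\quad\text{uniformly in }x. \tag{3.10}
$$

The integral $\int_0^\infty G(0,t)\,dt$ is almost surely finite. By (3.5) with $f(t)=-H(t\wedge1)$ and $H$ large, it is smaller than any given positive number with positive probability. By (3.7), $\mathbb P_z(E)$ is therefore bounded away from zero on each set $\{Y\le R\}$. By Lemma 4.4 and the Markov property, the same is true on each set $\{|u|_1\ge1/R\}$.

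Let $\mathcal D$ be one of these sets and $T_n:=\inf\{t\ge n:z(t)\in\mathcal D\}$. The strong Markov property gives $\mathbb P(E\,|\,\mathcal F_{T_n})\ge c$ on $\{T_n<\infty\}$. On the other hand, $\mathbb P(E\,|\,\mathcal F_t)\to1_E$ by Lévy's zero–one law. Hence on $E^c$ the solution eventually stays outside $\mathcal D$, and so

$$
Y(z(t))\to\infty\quad\text{and}\quad|u(t)|_1\to0\qquad\text{almost surely on }E^c. \tag{3.11}
$$

Together with (3.10), this proves that $|u(t)|_1\to0$ almost surely.

**Claim 3.3.** *If $d\le3$, then $\mathbb P(E)=1$.*

*Proof.* Fix $H_0$ such that $q:=\mathbb P(K_0,K_1,K_2\le H_0)>0$, and let $H\ge H_0$. We always have

$$
\min v(n+3)\ge(K_nK_{n+1}K_{n+2})^{-1}\min v(n).
$$

On $E^c$, Lemma 4.5 and (3.11) give $\min v(n+3)>H\min v(n)$ for all large $n$ with $K_n,K_{n+1},K_{n+2}\le H_0$. By the law of large numbers,

$$
\liminf_{k\to\infty}k^{-1}\log\min v(3k)\ge q\log H-3\,\mathbb E\log K_0\qquad\text{on }E^c .
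$$

Here $H$ is arbitrary, whereas $\ell(z(n))=O(n)$ almost surely by Proposition 4.1. Thus $E^c$ is a null set. $\square$

**Step IV. Conclusion.** If $\lambda_u\ge0$, then (3.10) holds almost surely. Indeed, the lower bound is (3.6). The upper bound follows from (4.2) and Lemma A.2(a), since $K_n=e^{o(n)}$ and $\ell(z(n))=O(n)$.

Whenever (3.10) holds, (3.3) and Lemma A.2(a) give, uniformly in $x$,

$$
v(t,x)=e^{o(t)}\Big(e^{\lambda_vt}+\int_0^te^{\lambda_v(t-s)+2\lambda_us}ds\Big).
$$

The exponent of $v$ is therefore $\max\{\lambda_v,2\lambda_u\}$, which equals $\lambda_v$ in case (ii). This completes the proof of (ii) and (iii). $\square$

## 4. Auxiliary Results and Technical Propositions

### 4.1. Uniform bounds on the solution

We use the Gaussian bounds

$$
ct^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le C(1+t^{-d/2})e^{-c|x-y|^2/t},
$$

see [12]. The next proposition says that the reaction adds to the activator an amount which is only logarithmic in the size of the data.

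**Proposition 4.1.** *Let $z$ be a continuous $\mathcal X$-valued solution of (3.3). As long as it exists, we have for $n\le s\le t\le n+1$,*

$$
\int_s^t\Phi_u(\tau,t)F(\tau)\,d\tau\le K_n^C\,\ell(z(s))^2 . \tag{4.1}
$$

*Consequently, for $t\le N$ with $N\in\mathbb N$,*

$$
|u(t)|_\infty\le M_u(0,t)|u_0|_\infty+\sum_{0\le n<t}M_u((n+1)\wedge t,t)\,K_n^C\,\ell(z(n))^2, \tag{4.2}
$$

$$
\ell(z(t))\le C\Big(\ell(z_0)+\sum_{n=0}^{N-1}\log K_n\Big). \tag{4.3}
$$

*Proof.* To prove (4.1), relabel the interval $[s,t]$ as $[0,T]$. Write $K=K_n$ and $\ell=\ell(z(0))$, and put

$$
U:=\max\Big\{e,\max_{[0,T]}|u|_\infty\Big\},\qquad \mathcal L:=\ell+\log K+\log U .
$$

Then $K^{-1}e^{-\ell}\le v\le K(e^\ell+U^2)$, and hence $F\le e^{2\mathcal L}$.

We first bound $F$ by means of the inhibitor equation. Let $w(t):=\Phi_v(0,t)1$, and define Markov operators by

$$
\Pi(s,t)f:=\frac{\Phi_v(s,t)(w(s)f)}{w(t)} .
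$$

Their kernels lie between $K^{-3}p_{(t-s)/b}$ and $K^3p_{b(t-s)}$. The function $\psi:=v/w$ satisfies

$$
\psi(t)=\Pi(s,t)\psi(s)+\int_s^t\Pi(\tau,t)(F\psi)(\tau)\,d\tau .
$$

Since $F\psi$ is uniformly continuous, the right-hand side equals $\Pi(s,t)[\psi(s)(1+(t-s)F(s))]+o(t-s)$, with a uniform remainder. Jensen's inequality gives

$$
\log\psi(t)\ge\Pi(s,t)\big[\log\psi(s)+(t-s)F(s)\big]+o(t-s).
$$

Iterating along partitions whose mesh tends to zero, we find

$$
\int_0^t\Pi(s,t)F(s)\,ds\le\log\psi(t)-\Pi(0,t)\log\psi(0)\le C\mathcal L .
$$

Therefore

$$
\int_0^tS((t-s)/b)F(s)\,ds\le CK^3\mathcal L . \tag{4.4}
$$

We now pass to the activator. By the Gaussian bounds, there is a $C_1$ such that $p_{b\tau}\le Cp_{C_1h+\tau/b}$ whenever $h\le\tau\le2h\le2$. Hence the part of $\int_0^t\Phi_u(s,t)F(s)\,ds$ with $h\le t-s\le2h$ is at most

$$
CK\,S(C_1h)\int_0^tS((t-s)/b)F(s)\,ds\le CK^4\mathcal L .
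$$

The part with $t-s\le e^{-2\mathcal L}$ is at most $K$, and the remaining range is covered by $C\mathcal L$ dyadic intervals. So the whole integral is at most $CK^4\mathcal L^2$. In particular,

$$
U\le e+Ke^\ell+CK^4(\ell+\log K+\log U)^2 .
$$

This forces $\mathcal L\le C(\ell+\log K)$ and proves (4.1).

Estimate (4.2) follows by splitting the integral in (3.3) at the integers. For (4.3), let $\Sigma:=\sum_{n=0}^{N-1}\log K_n\ge N$ and $\ell^*:=\max_{s\le t}\ell(z(s))$. On $[0,t]$ we have

$$
u,v\ge e^{-\ell(z_0)-\Sigma},\qquad u\le e^{\ell(z_0)+\Sigma}+e^{C\Sigma}(\ell^*)^2,\qquad v\le e^{\ell(z_0)+\Sigma}+e^{2\Sigma}\max_{[0,t]}|u|_\infty^2 .
$$

Thus $\ell^*\le C(\ell(z_0)+\Sigma+\log\ell^*)$, which gives (4.3). $\square$

*Proof of Proposition 2.3.* The reaction terms are Lipschitz on each $B_R$. By Picard iteration, (3.3) has a unique local solution, which can be continued as long as $\ell(z(t))$ stays bounded. By (4.3) it is global. By construction, $z(t)$ is a measurable function of $z(s)$ and the increments of the noise in $[s,t]$, and it is continuous in $z(s)$. This gives adaptedness and the strong Markov property. Proposition A.1(d) shows that (3.3) is equivalent to Definition 2.2. $\square$

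### 4.2. Return from the neighbourhood of extinction

**Lemma 4.2.** *For $t\in[n,n+1]$ let $a(t):=|\Phi_u(t,n+1)u(t)|_1$. Then*

$$
K_n^{-1}|u(t)|_1\le a(t)\le K_n|u(t)|_1,\qquad a'(t)\ge\frac{a(t)^2}{K_n|v(t)|_1}.
$$

*Proof.* Let $\varphi(t):=\Phi_u(t,n+1)^*1$, which takes values in $[K_n^{-1},K_n]$. Then $a=\int\varphi u$. By (3.3) and the Cauchy–Schwarz inequality,

$$
a'=\int\varphi\,\frac{u^2}{v}\ge\frac{(\int\varphi u)^2}{\int\varphi v}.\qquad\square
$$

**Proposition 4.3.** *Assume (2.2). There are $c,C,C_0>0$ with the following property. If $\ell:=\ell(z_0)$ is sufficiently large, there is an integer $N\le C_0\ell$ such that*

$$
\mathbb P\big(\ell(z(n))>\ell/2\text{ for all }n=1,\dots,N\big)\le Ce^{-c\ell}.
$$

*Proof.* Define

$$
T_1:=\Big\lceil\frac{2\ell}{|\lambda_u|}\Big\rceil,\qquad T_2:=2T_1,\qquad T_3:=\Big\lceil\frac{\ell+|\lambda_v|T_2}{\lambda_u-\lambda_v}\Big\rceil,\qquad N:=T_3+2 .
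$$

Then $T_3\ge T_2$ and $N$ is comparable to $\ell$. We work on the event $\Omega_N(\varepsilon)$ of Lemma A.2(a). It suffices to show that for a small fixed $\varepsilon$ and all large $\ell$, the assumption

$$
\ell(z(n))>\ell/2,\qquad n=1,\dots,N, \tag{4.5}
$$

leads to a contradiction on this event.

We write $f\lesssim g$ if $f\le e^{C\varepsilon\ell}g$ for all large $\ell$, where $C$ does not depend on $\varepsilon$. Thus $K_n\lesssim1$, and every power of $\ell$ is $\lesssim1$. By (4.3), also $\ell(z(n))\lesssim1$ for $n\le N$.

*(a) Upper bounds.* By (4.2), $|u(t)|_\infty\lesssim e^{\ell+\lambda_ut}+1$. Since $\lambda_v$ and $2\lambda_u$ are smaller than $\lambda_u$, equation (3.3) gives $|v(t)|_\infty\lesssim e^{2\ell+\lambda_ut}+1$. Hence

$$
|u(t)|_\infty+|v(t)|_\infty\lesssim1,\qquad T_1\le t\le N. \tag{4.6}
$$

*(b) The activator has small mass.* Suppose that $|u(n)|_1\ge e^{-\ell/5}$ for an integer $n\in[T_1,N-1]$. By (3.1), $u\gtrsim e^{-\ell/5}$ on $[n+\frac12,n+1]$, and so $v(n+1)\gtrsim e^{-2\ell/5}$. Together with (4.6), this gives $\ell(z(n+1))\le(\frac25+C\varepsilon)\ell$, contrary to (4.5). There is thus no such $n$, and by (3.1),

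$$
|u(t)|_1\lesssim e^{-\ell/5},\qquad T_1\le t\le N-1 .
$$

*(c) The inhibitor is uniformly small.* Put $\eta:=e^{-\ell/(5d)}$. By (a) and (b), $|u^2(t)|_d\lesssim\eta$ on $[T_1,N-1]$. We use (3.2) with $p=d$, $q=\infty$ on each unit interval and then sum over the intervals. This yields $|v(t)|_\infty\lesssim e^{\lambda_v(t-T_1)}+\eta$, and therefore

$$
|v(t)|_\infty\lesssim\eta,\qquad T_2\le t\le N-1 .
$$

*(d) Comparison of the masses.* On $[T_2,N-1]$ we have $u^2=vF\lesssim\eta F$. Integrating (3.3) over $\mathcal O$, we obtain

$$
\begin{aligned}
|v(t)|_1&\lesssim\eta\Big(e^{\lambda_v(t-T_2)}+\int_{T_2}^te^{\lambda_v(t-s)}|F(s)|_1\,ds\Big),\\
|u(t)|_1&\gtrsim e^{-\ell+\lambda_ut}+\int_{T_2}^te^{\lambda_u(t-s)}|F(s)|_1\,ds .
\end{aligned}
$$

For $t\ge T_3$ we have $\lambda_v(t-T_2)\le-\ell+\lambda_ut$. Since $\lambda_v<\lambda_u$, it follows that

$$
|v(t)|_1\lesssim\eta\,|u(t)|_1,\qquad T_3\le t\le T_3+1 .
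$$

*(e) The contradiction.* On $[T_3,T_3+1]$, Lemma 4.2 and (d) give $(\log a)'\gtrsim\eta^{-1}$. For small $\varepsilon$, the function $\log a$ thus increases by at least $e^{\ell/(10d)}$ over this interval. But (4.6) and the lower bound in (d) show that $|\log a|\le C\ell$ there. This is impossible for large $\ell$. $\square$

### 4.3. Bounds on the ratio of activator to inhibitor

In this subsection the constants may depend on $H$, but not on the solution.

**Lemma 4.4.** *If $|u_0|_1\ge1/H$ and $K_0,K_1,K_2\le H$, then $Y(z(3))\le C$.*

*Proof.* By (3.1) and (3.3), $u,v\ge c$ on $[1,3]$. Put $\mathcal M:=e+|u(2)|_1+|v(2)|_1$. On $[1,2]$ the masses of $u$ and $v$ are at most $H\mathcal M$.

Write $\ell_h:=\ell(z(1+h))$ and let $0<h\le\frac13$. By (3.2) and (4.1), started at time $1+h$,

$$
|u(t)|_\infty\le Ch^{-d/2}\mathcal M+C\ell_h^2,\qquad 1+2h\le t\le2 .
$$

Insert this into the equation for $v$, started at time $1+2h$. Taking logarithms, we get

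$$
\ell_{3h}\le C\log(\mathcal M/h)+4\log\ell_h\le C\log(\mathcal M/h)+\tfrac12\ell_h .
$$

Since $\ell_h$ remains bounded as $h\to0$, iteration over $h=3^{-k}$ gives $\ell(z(2))\le C\log\mathcal M$. Applying (3.1) and (4.1) once more, we conclude that

$$
|u(3)|_\infty\le C\mathcal M,\qquad\min v(3)\ge c\big(|v(2)|_1+|u(2)|_1^2\big)\ge c\mathcal M .\qquad\square
$$

**Lemma 4.5.** *Let $d\le3$. If $K_n,K_{n+1},K_{n+2}\le H$ and $\min v(n+3)\le H\min v(n)$, then $Y(z(t))\le C$ for some $t\in[n,n+1]$.*

*Proof.* Take $n=0$ and put $m:=\min v(0)$. By (3.1),

$$
|v(t)|_1\le C\min v(3)\le Cm\qquad\text{on }[0,2].
$$

On $[1,2]$, Lemma 4.2 gives $(-1/a)'\ge c/m$. Hence $|u(1)|_1\le Cm$, and by (3.3),

$$
|u(0)|_1+\int_0^1|F(s)|_1\,ds\le Cm .
$$

Since $d/4<1$, estimate (3.2) with $p=1$, $q=2$ yields $\int_0^1|u(t)|_2\,dt\le Cm$. Choose $t_0\le\frac12$ with $|u(t_0)|_2\le Cm$. For $\tau\le\frac12$ put

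$$
\mathcal N(\tau):=m^{-1}\sup_{0\le s\le\tau}\big(|u(t_0+s)|_2+s^{d/4}|u(t_0+s)|_\infty\big).
$$

On $[0,1]$ we have $v\ge m/H$, so $|F(t_0+s)|_2\le Cm\,\mathcal N(\tau)^2s^{-d/4}$ for $s\le\tau$. Using (3.2) with $p=2$ and $q\in\{2,\infty\}$, we obtain

$$
\mathcal N(\tau)\le C+C\tau^{1-d/4}\mathcal N(\tau)^2 .
$$

By continuity, $\mathcal N(\tau)\le2C$ for some $\tau>0$ depending only on $H$. The assertion holds with $t=t_0+\tau$. $\square$

### 4.4. Coupling of two solutions

For smooth noise, the difference of two drifts need not belong to the Cameron–Martin space. We therefore use smooth controls on intervals of geometrically decreasing length.

**Proposition 4.6.** *For every $R\ge1$ there is $c(R)>0$ such that*

$$
\|P_1(z_0,\cdot)-P_1(\tilde z_0,\cdot)\|_{TV}\le1-c(R),\qquad z_0,\tilde z_0\in B_R .
$$

*Proof.* Constants may depend on $R$. We write $\Phi=(\Phi_u,\Phi_v)$, $\mathbf S=(S_u,S_v)$ and $\mathbf F(z)=(u^2/v,u^2)$, and take products and quotients componentwise. Put $\gamma:=\max_j\gamma_j$ and $\mathcal I_k:=[e^{-R}/k,ke^R]$.

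Let $\theta\in(0,\frac12)$ be as in Proposition A.1(b). For small $h_0\le\frac12$, the event

$$
\Omega':=\big\{\|\Phi(s,t)-\mathbf S(t-s)\|_{L^\infty\to L^\infty}\le(t-s)^\theta\text{ for }0\le s<t\le2h_0\big\}
$$

has probability at least $\frac34$. Let $z$ solve (1.2). Let $\tilde z$ solve (1.2) with $W_j$ replaced by $\tilde W_j:=W_j+\sigma_j^{-1}\int_0^\cdot g_j\,dt$, for a control $g$ to be chosen. Then $\tilde z$ satisfies (3.3) with the source $\mathbf F(\tilde z)+\tilde zg$. Put $\zeta:=\tilde z-z$.

*One step.* Consider a subinterval of $[0,2h_0]$ of length $h\le h_0$, relabelled as $[0,h]$. Suppose that $z(0)$ and $\tilde z(0)$ take values in $\mathcal I_2$, and write $\zeta_0=\zeta(0)$. With $\chi(t):=\min\{1,2-2t/h\}$, define

$$
w:=\mathbf S(t)z(0)+\chi\,\mathbf S(t)\zeta_0,\qquad g^0:=\frac{\chi'\,\mathbf S(t)\zeta_0}{w},\qquad g:=S(h^2)g^0 .
$$

The function $w$ is a convex combination of $\mathbf S(t)z(0)$ and $\mathbf S(t)\tilde z(0)$, so it takes values in $\mathcal I_2$. Since $\chi'=0$ for $t<h/2$, we have $|\nabla g^0|_\infty\le Ch^{-3/2}|\zeta_0|_\infty$. Therefore

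$$
\begin{gathered}
|g|_\infty\le Ch^{-1}|\zeta_0|_\infty,\qquad|g-g^0|_\infty\le Ch^{-1/2}|\zeta_0|_\infty,\\
|(1+A)^{\gamma/2}g|_2\le Ch^{-1-\gamma}|\zeta_0|_\infty .
\end{gathered}\tag{4.7}
$$

We have $\chi(t)\mathbf S(t)\zeta_0=\mathbf S(t)\zeta_0+\int_0^t\mathbf S(t-s)(wg^0)\,ds$. Hence $\rho(t):=\zeta(t)-\chi(t)\mathbf S(t)\zeta_0$ satisfies

$$
\begin{aligned}
\rho(t)={}&(\Phi(0,t)-\mathbf S(t))\zeta_0+\int_0^t\Phi(s,t)\big(\mathbf F(\tilde z)-\mathbf F(z)\big)ds\\
&+\int_0^t(\Phi(s,t)-\mathbf S(t-s))(\tilde zg)\,ds+\int_0^t\mathbf S(t-s)\big((\tilde z-w)g+w(g-g^0)\big)ds .
\end{aligned}
$$

We argue on $\Omega'$, up to the first time at which the values of $z$ or $\tilde z$ leave $\mathcal I_4$. Then $|z(t)-\mathbf S(t)z(0)|_\infty\le Ch^\theta$, and so $|\tilde z-w|_\infty\le|\rho|_\infty+Ch^\theta$. Using (4.7) and $|\zeta_0|_\infty\le C$, we get

$$
|\rho(t)|_\infty\le Ch^\theta|\zeta_0|_\infty+\frac Ch\int_0^t|\rho(s)|_\infty\,ds .
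$$

By Gronwall's lemma, $|\rho(t)|_\infty\le C_1h^\theta|\zeta_0|_\infty$. In particular, the smallest interval containing the values of both solutions grows by at most $Ch^\theta$. For small $h_0$ they do not leave $\mathcal I_4$. Since $\chi(h)=0$,

$$
|\zeta(h)|_\infty\le C_1h^\theta|\zeta_0|_\infty . \tag{4.8}
$$

*Iteration.* Put

$$
h_k:=2^{-k}h_0,\qquad t_k:=\sum_{i<k}h_i,\qquad\varepsilon_k:=e^R\prod_{i<k}(C_1h_i^\theta).
$$

On $[t_k,t_{k+1})$ we use the control above if $z(t_k)$ and $\tilde z(t_k)$ take values in $\mathcal I_2$ and $|\zeta(t_k)|_\infty\le\varepsilon_k$. Otherwise, and after time $2h_0$, we set $g=0$. The numbers $\varepsilon_k$ decay faster than any power of $h_k$. By (4.7), the adapted control $g$ is bounded, and

$$
\int_0^1|(1+A)^{\gamma/2}g|_2^2\,dt\le C\sum_kh_k^{-1-2\gamma}\varepsilon_k^2<\infty .
$$

This bound is deterministic. By Girsanov's theorem, $\tilde W$ has the law of $W$ under an equivalent measure $\tilde{\mathbb P}$ with $\tilde{\mathbb E}(d\mathbb P/d\tilde{\mathbb P})^2\le C$. The same argument, applied up to each $t_k$, shows that $\tilde z$ is well defined.

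Choose $h_0$ so small that the total growth $C\sum_kh_k^\theta$ keeps all values in $\mathcal I_2$. By (4.8) and induction, on $\Omega'$ the control is never switched off, and $|\zeta(t_k)|_\infty\le\varepsilon_k$ for all $k$. Thus $z=\tilde z$ on $[2h_0,1]$ on this event. For every Borel set $D\subset\mathcal X$ we conclude that

$$
P_1(z_0,D)\le\tfrac14+\mathbb P(\tilde z(1)\in D)\le\tfrac14+CP_1(\tilde z_0,D)^{1/2}.
$$

Hence either $P_1(z_0,D)\le\frac12$ or $P_1(\tilde z_0,D)\ge(4C)^{-2}$. This proves the assertion. $\square$

## 5. The Threshold for White Noise and for Stratonovich Noise

In this section $\mu_u$ and $\mu_v$ are positive constants.

**Corollary 5.1.** *Let $\mathcal O$ be a circle of length $L$, and let $W_u,W_v$ be space-time white noises. Then (1.2) has an invariant probability measure on $\mathcal X$ if and only if*

$$
\mu_u+\frac{\sigma_u^2}{2L}+\frac{\sigma_u^4}{48r_u}<\mu_v+\frac{\sigma_v^2}{2L}+\frac{\sigma_v^4}{48r_v}.
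$$

*If the opposite strict inequality holds, then $u$ and $v$ almost surely tend to zero. Their exponential rates are the left-hand and the right-hand side, respectively.*

*Proof.* Brunet, Gu and Komorowski [6, Proposition 4.1] proved that the Lyapunov exponent of $dw=\frac12\Delta w\,dt+\beta w\,dW$ on this circle is $-\beta^2/(2L)-\beta^4/24$, as predicted by Brunet and Derrida [5]. The time change $t\mapsto2r_jt$ gives $\beta=\sigma_j/\sqrt{2r_j}$, and hence

$$
\lambda_j=-\mu_j-\frac{\sigma_j^2}{2L}-\frac{\sigma_j^4}{48r_j}<0 .
$$

Now apply Theorem 2.4. $\square$

In particular, if the other coefficients are fixed, a sufficiently slowly diffusing activator dies out under white noise. Stratonovich noise, by contrast, can prevent collapse.

**Corollary 5.2.** *Consider the Stratonovich system with $\gamma_j>d/2$ and $\mu_v<\mu_u$. For every sufficiently small $\sigma_v>0$ there are $0<\sigma_-<\sigma_+<\infty$ such that an invariant probability measure on $\mathcal X$ exists if and only if $\sigma_-<\sigma_u<\sigma_+$. For $0<\sigma_u<\sigma_-$ the activator dies out almost surely. For $\sigma_u>\sigma_+$ it grows exponentially.*

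*Proof.* Drop the index $j$ and regard $\lambda$ as a function of $\sigma\in\mathbb R$. The Feynman–Kac formula reads

$$
\Phi(0,t;x,y)=e^{-\mu t}p_{rt}(x,y)\,\mathrm E\,e^{\sigma\mathcal H},\qquad\mathcal H:=\int_0^tW(ds,X_s).
$$

Here $\mathrm E$ is the expectation over a bridge $X$, from $y$ to $x$, of the diffusion generated by $-rA$. By Hölder's inequality,

$$
\lambda(\sigma)=\lim_{n\to\infty}n^{-1}\mathbb E\log|\Phi(0,n)1|_1
$$

is convex. It is also even, and $\lambda(0)=-\mu$.

Write $\Phi(0,n)$ as a product of $n$ kernels and apply Jensen's inequality in all space variables. This gives

$$
\lambda\ge\log|\mathcal O|+|\mathcal O|^{-2}\iint\mathbb E\log\Phi(0,1;x,y)\,dx\,dy .
$$

If $\mathcal H'$ corresponds to an independent copy of the bridge, then

$$
\log\mathrm Ee^{\sigma\mathcal H}\ge\sigma\,\mathrm E\max\{\mathcal H,\mathcal H'\}-\log2 .
$$

Given the two bridges, $(\mathcal H,\mathcal H')$ is centred Gaussian, and $\mathcal H-\mathcal H'$ has positive variance. So the maximum has positive mean, and $\lambda(\sigma)\ge c\sigma-C$.

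Thus $\lambda$ is continuous and nondecreasing on $[0,\infty)$, tends to infinity, and is strictly increasing where it exceeds $-\mu$. For small $\sigma_v$ we have $-\mu_u<\lambda_v<0$. Define $\sigma_\pm$ by $\lambda_u(\sigma_-)=\lambda_v$ and $\lambda_u(\sigma_+)=0$, and apply Theorem 2.4. $\square$

## Appendix A. The Linear Equation

We drop the index $j$.

**Proposition A.1.** *Equation (2.1) has a fundamental solution $\Phi(s,t;x,y)$, jointly continuous for $s<t$, with the following properties.*

*(a) We have $\Phi\ge0$ and $\Phi(s,t)=\Phi(\tau,t)\Phi(s,\tau)$ for $s<\tau<t$. The operator $\Phi(s,t)$ is determined by the increments of $W$ in $[s,t]$, consistently with time shifts.*

*(b) For some $\theta\in(0,\frac12)$, the quantity*

$$
\sup_{0\le s<t\le T}(t-s)^{-\theta}\|\Phi(s,t)-S(r(t-s))\|_{L^\infty\to L^\infty}
$$

*is almost surely finite, and tends to zero as $T\to0$.*

*(c) The bounds (3.1) hold, with $K_n$ as described there.*

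*(d) If $f$ is a progressively measurable $C(\overline{\mathcal O})$-valued process with locally bounded paths, then*

$$
\Phi(0,t)w_0+\int_0^t\Phi(s,t)f(s)\,ds
$$

*is the unique continuous mild solution of (2.1) with the additional drift $f$ and initial value $w_0\in C(\overline{\mathcal O})$.*

*Proof.* In this proof $p_t$ denotes the kernel of $S(rt)$, which affects only the constant $b$. It suffices to consider $t-s\le1$.

Put $g_t(x,y):=t^{-d/2}e^{-|x-y|^2/(\Lambda t)}$ with $\Lambda$ large. We use the classical bounds $p_t+t^{1/2}|\nabla_xp_t|+t|\partial_tp_t|\le Cg_t$, see [8]. After increasing $\Lambda$, they imply that for $\beta\in(0,1]$, $t\le t'\le t+\delta$ and $|x-x'|\le\delta$,

$$
|p_t(x,y)-p_{t'}(x',y)|\le C(\delta/t)^\beta\big(g_t(x,y)+g_{t'}(x',y)\big). \tag{A.1}
$$

*Moment bounds.* Let $\|f\|_Q^2:=\langle f,(1+A)^{-\gamma}f\rangle$. This quadratic form has a nonnegative kernel. Fix $\alpha$ with $\max\{0,d/2-\gamma\}<\alpha<1$.

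The function $f:=g_s(x,\cdot)g_t(\cdot,y)/g_{s+t}(x,y)$ satisfies $|f|_1\le C$ and $|f|_\infty\le(s^{-1}+t^{-1})^{d/2}$. Hence

$$
\langle f,S(\tau)f\rangle\le C\min\{(s^{-1}+t^{-1})^{d/2},1+\tau^{-d/2}\}.
$$

If $\gamma>0$, integrate this against $\tau^{\gamma-1}e^{-\tau}d\tau$. If $\gamma=0$, take $\tau=0$. In both cases,

$$
\|g_s(x,\cdot)g_t(\cdot,y)\|_Q^2\le C(s^{-\alpha}+t^{-\alpha})\,g_{s+t}(x,y)^2 . \tag{A.2}
$$

Define $\Phi:=\sum_{n\ge0}\Phi^{(n)}$, where $\Phi^{(0)}:=p_{t-s}$ and

$$
\Phi^{(n+1)}(s,t;x,y):=\int_s^t\!\!\int_{\mathcal O}p_{t-\tau}(x,\xi)\,\Phi^{(n)}(s,\tau;\xi,y)\,\big(\sigma W(d\tau,d\xi)-\mu(\xi)\,d\xi\,d\tau\big).
$$

For $k\ge2$ let $q_n(t):=\sup_{x,y}\|\Phi^{(n)}(0,t;x,y)\|_{L^k(\Omega)}^2/g_t(x,y)^2$. By (A.2) and the Burkholder–Davis–Gundy and Minkowski inequalities,

$$
q_{n+1}(t)\le C_k\int_0^t\big((t-\tau)^{-\alpha}+\tau^{-\alpha}\big)q_n(\tau)\,d\tau .
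$$

So $q_n(t)\le c_nt^{n(1-\alpha)}$ with $c_{n+1}/c_n\to0$. The series converges, and

$$
\|\Phi(s,t;x,y)-p_{t-s}(x,y)\|_{L^k(\Omega)}\le C_k(t-s)^{(1-\alpha)/2}g_{t-s}(x,y). \tag{A.3}
$$

*Continuity.* Write $\mathsf p=(s,t,x,y)$, and let $\delta:=|\mathsf p-\mathsf p'|\le(t-s)/4$. The same estimate, combined with (A.1) for $2\beta<1-\alpha$, gives

$$
\|\Phi(\mathsf p)-\Phi(\mathsf p')\|_{L^k(\Omega)}\le C_k\delta^\beta(t-s)^{-C} \tag{A.4}
$$

for increments in $(t,x)$. The series is invariant in law under $(s,t,x,y)\mapsto(-t,-s,y,x)$. Hence (A.4) holds for increments in $(s,y)$ as well.

Put $\theta:=(1-\alpha)/8$ and

$$
\omega(\mathsf p):=(t-s)^{2\theta}e^{-|x-y|^2/(2\Lambda(t-s))},\qquad D(\mathsf p):=\frac{\Phi(\mathsf p)-p_{t-s}(x,y)}{(t-s)^{-d/2}\,\omega(\mathsf p)},
$$

with $\omega=D=0$ for $s=t$. By (A.3), $\|D(\mathsf p)\|_{L^k(\Omega)}\le C_k\omega(\mathsf p)$. Choose $C_2$ large, independently of $k$, and let $\delta=|\mathsf p-\mathsf p'|$. There are two cases.

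- If $\delta\le c\max\{\omega(\mathsf p),\omega(\mathsf p')\}^{C_2}$, then (A.4) and $t-s\ge\omega^{1/(2\theta)}$ give $\|D(\mathsf p)-D(\mathsf p')\|_{L^k(\Omega)}\le C_k\delta^{\beta/2}$.
- Otherwise $D(\mathsf p)$ and $D(\mathsf p')$ both have norm at most $C_k\delta^{1/C_2}$.

By Kolmogorov's criterion, $D$ has a version which is continuous up to $s=t$. This proves the continuity of $\Phi$ and assertion (b).

*Proof of (a) and (d).* The formula in (d) is a mild solution, by localisation and the stochastic Fubini theorem. Let $w$ be the difference of two solutions, and let $\tau$ be a localising stopping time. Then $q(t):=\sup_x\mathbb E[w(t,x)^21_{t\le\tau}]$ satisfies $q(t)\le C\int_0^t(t-s)^{-\alpha}q(s)\,ds$, so it vanishes.

Uniqueness gives the composition rule for fixed times, and continuity extends it to all times. The conditional expectation of $\Phi$ given $\beta_0,\dots,\beta_n$ is the fundamental solution for the truncated noise. It is nonnegative by the Feynman–Kac formula, so $\Phi\ge0$ by martingale convergence. The remaining statement in (a) is clear from the series.

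*Proof of (c).* Fix a small $\varepsilon_0>0$ and put $\tau_0:=0$. Let $\tau_{i+1}$ be the first $t\le\tau_i+1$ at which

$$
\sup\{|D(s,t,x,y)|:\tau_i\le s\le t,\ x,y\in\overline{\mathcal O}\}
$$

reaches $\varepsilon_0$, and $\tau_{i+1}:=\tau_i+1$ if there is no such $t$. By the continuity of $D$ and the strong Markov property of $W$, the increments $\tau_{i+1}-\tau_i$ are positive and i.i.d.

For $\tau_i\le s<t\le\tau_{i+1}$, the kernel $\Phi$ has a Gaussian upper bound with deterministic constants. It also satisfies $\Phi\ge c(t-s)^{-d/2}$ when $|x-y|^2\le t-s$. The usual chaining argument [9], with a number of steps comparable to $1+|x-y|^2/(t-s)$, turns this into a Gaussian lower bound. Thus, for such $s$ and $t$,

$$
C_3^{-1}p_{(t-s)/b}\le\Phi(s,t)\le C_3\,p_{b(t-s)} .
$$

Let $N:=\min\{i:\tau_i\ge1\}$. By the semigroup property, the same bounds hold for all $0\le s<t\le1$ with $C_3^N$ in place of $C_3$. For every $a>0$,

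$$
\mathbb P(N>n)\le e^a\big(\mathbb Ee^{-a\tau_1}\big)^n,
$$

and $\mathbb Ee^{-a\tau_1}\to0$ as $a\to\infty$. Hence $C_3^N$ has moments of all orders. We take for $K_0$ a large constant times the maximum of these variables over $j$, and define $K_n$ by shifting time. $\square$

**Lemma A.2.** *The limits of $n^{-1}\mathbb E\log M(0,n)$ and $n^{-1}\mathbb E\log m(0,n)$ exist and have the same finite value $\lambda$.*

*(a) Let $\Omega_N(\varepsilon)$ be the event that $K_n\le e^{\varepsilon N}$ for $0\le n\le N$, and that for both equations,*

$$
e^{\lambda(t-s)-\varepsilon N}\le\Phi(s,t)1,\ \Phi(s,t)^*1\le e^{\lambda(t-s)+\varepsilon N},\qquad0\le s\le t\le N .
$$

*For every $\varepsilon>0$ there are $c,C>0$ with $\mathbb P(\Omega_N(\varepsilon)^c)\le Ce^{-cN}$. In particular, almost surely $\Omega_N(\varepsilon)$ occurs for all large $N$.*

*(b) For $n=2^k$,*

$$
\|\log M(0,n)-n\lambda\|_{L^2(\Omega)}+\|\log m(0,n)-n\lambda\|_{L^2(\Omega)}\le C\sqrt n .
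$$

*Proof.* The limits exist by sub- and superadditivity. They are finite by (3.1) and agree by (3.4).

(a) Choose $n_0$ such that $\mathbb E\log M(0,n_0)$ and $\mathbb E\log m(0,n_0)$ lie within $\varepsilon n_0/4$ of $\lambda n_0$. Split $[s,t]$ into full intervals $[in_0,(i+1)n_0]$ and at most two remaining pieces.

On the full intervals, the variables $\log M$ are i.i.d. and have exponential moments, and the same holds for $\log m$. By Chernoff's bound, their sum over a given run of intervals in $[0,N]$ deviates from its mean by more than $\varepsilon N/4$ with probability at most $2e^{-cN}$. There are at most $N^2$ runs. The remaining pieces are controlled by the bounds $K_n\le e^{\varepsilon N/(8n_0)}$, $0\le n\le N$, which fail with exponentially small probability.

The same argument applies to $\Phi^*1$. Its exponent is also $\lambda$, because $\int\Phi^*1=\int\Phi1$.

(b) By (3.4),

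$$
K_{n-1}^{-2}M(0,n)M(n,2n)\le M(0,2n)\le M(0,n)M(n,2n),
$$

and $M(0,n)$ and $M(n,2n)$ are independent with the same law. Let $a_n$ and $s_n$ be the mean and the standard deviation of $\log M(0,n)$. Then

$$
|a_{2n}-2a_n|\le C,\qquad s_{2n}\le\sqrt2\,s_n+C .
$$

For $n=2^k$ it follows that $|a_n-n\lambda|\le C$ and $s_n\le C\sqrt n$. The bound for $m$ follows from (3.4). $\square$
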